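\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\bigbreak}
\newcommand{\CC}{{\tt CurCard}}
\newcommand{\code}{{\tt code}}

\title{\bf Gathering Without Chatter:\\ Short Proofs and Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mobile agents with distinct labels wake up, at adversarial times, at distinct
nodes of an anonymous network. Moving in synchronous rounds, they must reach a
common node and announce together that nobody is missing. They cannot talk:
all that an agent perceives of the others is how many of them share its node.
Bouchard, Dieudonn\'e and Pelc proved that this task can be solved
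deterministically. Their solution takes polynomial time if a bound on the size
of the network is given, and exponential time otherwise.

We give short proofs of both results, in which the only outside tool is a
universal exploration sequence. In our algorithms the agents elect a leader
before they gather, and then look for its node, so that no groups of agents
have to be formed or merged. The second result also becomes stronger: with no
initial knowledge, gathering takes time polynomial in the size of the network
and in the length of the smallest label. This answers a question of the same
authors. Leader election and gossiping are solved in polynomial time as well.
\end{abstract}

\section{Introduction}

\subsection{The background}

To gather a team of mobile agents, one usually lets those who meet compare their
labels and continue as a single group. Bouchard, Dieudonn\'e and Pelc
\cite{BDP} showed that gathering remains possible when agents can only count
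each other. They replace conversations inside a group by movements, and much of
their long analysis is spent on protecting these movements from other groups.
The aim of this paper is to reach their conclusions without that analysis.

\subsection{The model and the problem}

We work in the model of \cite{BDP}. By a \emph{graph} we mean a simple,
connected, undirected graph with unlabeled nodes, in which the edges at each
node of degree $d$ carry the \emph{port numbers} $0,\dots,d-1$. Its \emph{size}
$n$ is its number of nodes. There are $k\ge2$ agents, placed at distinct nodes,
which we call their \emph{homes}. Their labels are distinct positive integers,
and $\ell$ denotes the number of bits of the smallest label. An agent knows its
own label, but neither the other labels nor $k$. All agents run the same
deterministic algorithm, with unbounded memory, and leave no marks.

Agents are initially dormant. The adversary wakes up at least one of them, in
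rounds of its choice, and a dormant agent also wakes up when its home is
visited. The \emph{age} of an agent is the number of rounds since its wake-up.
In each round, an awake agent sees the degree of its node and the number $\CC$
of agents there, itself included. It then waits or takes a port. In the latter
case it is at the other end of the edge in the next round, and learns the port
of entry. Agents perceive nothing else. In particular, crossings inside an edge
go unnoticed.

\emph{Gathering} is solved when all agents, at one node and in one round,
declare that it is achieved. In \emph{leader election}, all agents must output
the label of one and the same agent. In \emph{gossiping}, each agent holds a
binary message and must learn all the messages. Time is the number of rounds
since the first wake-up.

\subsection{Our results}

We reprove the two gathering theorems of \cite{BDP} and their consequence for
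gossiping (Theorems 3.1, 4.1 and 5.1 of the arXiv version), in the following
form.

\begin{itemize}
\item If a common bound $N\ge n$ is known, gathering and leader election take
$O(\ell E)$ rounds, where $E$, a polynomial in $N$, is the duration of one
exploration (Theorem~\ref{th:known}).
\item If nothing is known, gathering and leader election take time polynomial
in $n$ and $\ell$, and all agents learn $n$ (Theorem~\ref{th:unknown}).
\item In both cases, gossiping with messages of at most $\mu$ bits takes
$O(n\mu+1)$ further rounds (Theorem~\ref{th:gossip}).
\end{itemize}

Whether polynomial time is possible with no initial knowledge is asked in the
conclusion of \cite{BDP}. Theorem~\ref{th:unknown} alone implies both gathering
theorems of that paper, and its proof does not use Section~\ref{sec:known}. We
treat the case of a known bound separately because it needs only a page and
yields a far smaller polynomial.

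Let us say what has been removed. For a known bound, the algorithm of
\cite{BDP} repeatedly chooses a label in each group, merges groups by the
rendezvous procedure of Ta-Shma and Zwick \cite{TSZ}, and restores their
synchronization. We use one election and one subtraction. For an unknown bound,
it enumerates all initial configurations and tests each of them with five
subroutines, among them an exploration with a token; the analysis takes twelve
lemmas. We use three lemmas. The main one is a counting argument showing that a
certain periodic signal cannot be produced by accident.

\subsection{Related work}

To our knowledge, the proofs in \cite{BDP} are the only earlier proofs of these
theorems. Even for agents that can talk, polynomial gathering with no initial
knowledge was obtained only recently, by Devismes, Dieudonn\'e and Labourel
\cite{DDL}, as part of a study of teams with repeated labels. For distinct
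labels, Theorem~\ref{th:unknown} gives this conclusion without talking. Molla,
Mondal and Moses \cite{MMM} give fast algorithms for talking agents that know
$n$ and start simultaneously.

Several of our ingredients are borrowed. Exploring or waiting according to the
bits of a label is a classical rendezvous technique, cf.\ \cite{DFKP,MMM}.
Electing a leader by eliminating candidates bit by bit is standard in beeping
networks, cf.\ \cite{FSW}, and is done inside each group in \cite{BDP}. From
\cite{BDP} we also take the initial exploration that bounds delays, the slowing
down of agents as they grow older, and the use of short trips to a neighbor as
signals. Leader election among co-located silent robots also appears in
\cite{GMMP}. Exploration sequences and their reversibility are due to Kouck\'y
\cite{Ko}. Our size test, which counts paths to a token from the nodes of an
exploration, is an adaptation of procedure ESST of Dieudonn\'e, Pelc and Villain
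\cite{DPV}, itself derived from \cite{DP}. What we add are the two ways of
recognizing the node of the leader amid the traffic of the other agents
(Lemmas~\ref{lem:subtract} and~\ref{lem:hear}), and the algorithms built on
them.

\section{Preliminaries}

Let $X=(a_1,\dots,a_m)$ be a sequence of integers. The \emph{route} of $X$ from
a node $u$ is the following walk. Start at $u$ with $p=0$. For $j=1,\dots,m$,
take port $(p+a_j)\bmod d$, where $d$ is the degree of the current node, and let
$p$ be the port of entry. The \emph{round trip} of $X$ consists of the route
followed by the same edges in reverse order.

The following consequence of Reingold's theorem \cite{Re} is the only result we
use without proof. It is also used in \cite{BDP}.

\begin{proposition}\label{pr:uxs}
Given $K\ge2$, one can compute a sequence $U_K$, of length polynomial in $K$,
whose route from any node of any graph of size at most $K$ enters every node.
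\end{proposition}

The usual statement says ``visits''. Prefixing the sequence with $0,0$ ensures
that the starting node is entered too.

\begin{proposition}\label{pr:inj}
For every $j$, the $j$th moves of the round trips of $X$ from two distinct
nodes use distinct directed edges.
\end{proposition}

\begin{proof}
The first edges have distinct origins. On a route, the $(j+1)$st directed edge
determines the $j$th: if the former leaves a node $w$ by port $q$, then the
latter enters $w$ by port $(q-a_{j+1})\bmod\deg(w)$. By induction the claim
holds on the routes, and hence also on the way back.
\end{proof}

The next fact is a variant of Lemma 2.1 of \cite{DPV}.

\begin{proposition}\label{pr:closed}
In a graph of any size, if a route of $U_{N^2}$ contains at most $N$ distinct
nodes, all of degree less than $N$, then it contains all nodes.
\end{proposition}

\begin{proof}
Let $S$ be the set of nodes of the route. The edges having an end in $S$ form a
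connected graph $H$ of size at most $N^2$. Keep the port numbers at the nodes
of $S$ and renumber the others. The route is the same in $H$, so $S$ contains
all nodes of $H$ by Proposition~\ref{pr:uxs}. Thus no edge leaves $S$.
\end{proof}

\section{Known upper bound on the size of the graph}\label{sec:known}

In this section all agents know an integer $N\ge n$. We write {\tt EXPLO} for
the round trip of $U_N$, and $E$ for its number of moves.

\subsection{Intuition}

An exploring agent is noticed by every agent that stays at home. An exploration
is therefore a beep heard in the whole graph, and beeps suffice to elect a
leader. The other agents, called \emph{followers}, must then find the leader,
which they could mistake for one another. So they explore twice, once with the
leader at home and once with the leader away. Meetings between followers are
the same in both explorations, and they cancel when the counts are subtracted.

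\subsection{Algorithm}

If $L$ has $h$ bits, let $\code(L)$ be the string $1^h0$ followed by the binary
representation of $L$. No code is a prefix of another, and the lexicographic
order of codes is the order of the labels. A \emph{slot} consists of $3E$
rounds, numbered from $0$. In a slot, an agent \emph{beeps} by waiting $E$
rounds, executing {\tt EXPLO}, and waiting $E$ rounds. It \emph{listens} by
staying at home for the whole slot.

\begin{algorithm}[ht]
\caption{Gathering with a known bound, for the agent with label $L$}
\label{alg:known}
\small
\begin{algorithmic}[1]
\State execute {\tt EXPLO}; wait $E$ rounds; $s\gets$ the empty string
\Repeat
  \If{$s0$ is a prefix of $\code(L)$}
    \State beep; $s\gets s0$
  \Else
    \State listen; $s\gets s0$ if $\CC>1$ in some round of the slot, and
           $s\gets s1$ otherwise
  \EndIf
\Until{$s=\code(\lambda)$ for some $\lambda$}
\State execute slots A--D, as the leader if $L=\lambda$ and as a follower
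       otherwise
\end{algorithmic}
\smallskip
\begin{tabular}{c|p{0.38\textwidth}|p{0.48\textwidth}}
 & leader & follower\\ \hline
A & stay at home & beep; let $c_A(r)$ be $\CC$ in round $r$\\
B & take port $0$; wait $3E-2$ rounds; return
  & beep; let $c_B(r)$ be $\CC$ in round $r$\\
C & stay at home
  & act as in slot A up to the first round $r\in[E,2E]$ with $c_A(r)>c_B(r)$,
    then stay in place\\
D & wait $E$ rounds; take port $0$; return; declare
  & wait until $\CC$ decreases; wait one more round; declare
\end{tabular}
\end{algorithm}

\subsection{Correctness and complexity analysis}

The earliest agent wakes up everybody in the first half of its initial
{\tt EXPLO}. Hence any two ages differ by less than $E$. Consequently, all
initial explorations end before any slot begins, and
\begin{quote}
$(*)$\quad when an agent is in a round $r\in[E,2E]$ of a slot, every other
agent is in one of the rounds $1,\dots,3E-1$ of the same slot.
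\end{quote}

\begin{lemma}\label{lem:elect}
All agents leave the loop of Algorithm~\ref{alg:known} after $2\ell+1$ slots,
with $\lambda$ equal to the smallest label.
\end{lemma}

\begin{proof}
Homes are distinct and {\tt EXPLO} enters all of them. So, by $(*)$, a listener
sees $\CC>1$ if and only if some agent beeps in the same slot. By induction, all
agents compute the same string $s$, and they append $0$ exactly when $s0$ is a
prefix of the code of some agent. Thus they spell out the smallest code, which
has $2\ell+1$ bits. No proper prefix of it is a code.
\end{proof}

\begin{lemma}\label{lem:subtract}
Let $v$ be the home of the leader, and let $r\in[E,2E]$. A follower has
$c_A(r)>c_B(r)$ if and only if it is at $v$ in round $r$ of slot A.
\end{lemma}

\begin{proof}
Compare round $r$ of slots A and B of this follower. These moments are $3E$
rounds apart, and followers move identically in the two slots. By $(*)$, each
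follower is therefore at the same node at both moments, whereas the leader is
at $v$ at the first moment and elsewhere at the second. So $v$ is the one node
whose number of agents decreases.
\end{proof}

\begin{theorem}\label{th:known}
Algorithm~\ref{alg:known} solves gathering and leader election within
$(6\ell+18)E$ rounds, which is polynomial in $N$ and $\ell$.
\end{theorem}

\begin{proof}
Leader election is given by Lemma~\ref{lem:elect}. By
Lemma~\ref{lem:subtract}, each follower stops at $v$ by round $2E$ of its slot
C. Since ages differ by less than $E$, when a follower starts slot D all agents
are at $v$ and the leader has yet to make its last trip. All followers see its
departure in the same round. In the next round it is back, and everybody
declares. The time is at most $E+2E+3E(2\ell+5)$.
\end{proof}

\section{Unknown upper bound on the size of the graph}\label{sec:unknown}

In this section an agent knows nothing but its label.

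\subsection{Intuition}

The agents try larger and larger guesses $N$. For each guess they run an
election. A winner then spells its label, again and again, by brief absences
from its home. The others explore, and use the node where they read this label
as a token, with which they try to count the nodes of the graph.

If the guess is too small, there may be many winners, and agents of very
different ages may meet. We must make sure that their moves cannot imitate a
label at a wrong node. To this end, explorers stay $N^5$ rounds at each node.
An observer is disturbed by few old explorers, because those that arrive do not
leave, and it rejects counts above $N$. It is disturbed by few young explorers,
because of Proposition~\ref{pr:inj}. So its stay includes a long quiet interval,
and there the signal cannot be imitated.

\subsection{Algorithm}

An agent waits $50$ rounds and then executes phases $1,2,\dots$, whose durations
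are the same for all agents. Let $N_i$ be its age at the start of phase $i$, so
that $N_1=50$, and put $N_0=0$. The following definitions refer to phase $i$,
with $N=N_i$ and $U=U_{N^2}=(a_1,\dots,a_m)$.

\paragraph{Steps.}
The phase is divided into \emph{steps} of $N^5$ rounds, numbered from $0$.
Rounds $N,\dots,N^5-N$ of a step form its \emph{window}.

\paragraph{Tours.}
In a \emph{tour}, an agent makes from its home, in a fixed order, the round
trips of all the sequences
\[
(a_1,\dots,a_j,\ b,\ a_2,\dots,a_m),\qquad 0\le j\le m,\quad 0\le b<N .
\]
It makes one move per step, in round $0$. The number $T$ of steps of a tour
depends only on $N$, and is polynomial in $N$. The route $x_0,\dots,x_m$ of $U$
from the home of the agent is its \emph{trunk}. If $\deg(x_j)<N$, then some
value of $b$ makes the agent leave $x_j$ by port $a_1\bmod\deg(x_j)$, and so
follow the route of $U$ from $x_j$. These $m$ steps, for the least such $b$,
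form the $j$th \emph{probe}.

\paragraph{Signals.}
Let $0<y<2^N$ have binary representation $y_1\dots y_h$. Let $Z_y$ be the
periodic set of integers that contains $0$ and whose successive gaps, starting
from $0$, are
\[
2N+y_1,\ \dots,\ 2N+y_h,\ 2N+2,
\]
repeated in both directions. Its period lies between $4N$ and $3N^2$. An agent
\emph{broadcasts} $y$ from a node $u$, during some consecutive steps, as follows.
In each round of these steps, other than the very first, in which its age
belongs to $Z_y$, it is at the neighbor of $u$ reached by port $0$. We call
such an absence a \emph{pulse}. In the other rounds, and when the broadcast is
over, it is at $u$.

An agent that stays at a node during a window \emph{hears} $y$ \emph{with shift}
$\delta$ if this node has degree less than $N$ and, for some integers
$c'<c\le N$, throughout the window,
\[
\CC=\begin{cases}c'&\text{if its age plus $\delta$ belongs to $Z_y$,}\\
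c&\text{otherwise.}\end{cases}
\]
The observed counts determine $y$, and they determine $\delta$ modulo the period
of $Z_y$.

\paragraph{The test.}
A tour \emph{passes the test with result} $(\lambda,\nu)$ if the following
conditions hold.
\begin{enumerate}
\item All nodes of the trunk have degree less than $N$.
\item The first integer heard in the tour is $\lambda$, and it is heard in each
of the $m+1$ probes.
\item The probes have exactly $\nu$ distinct names, and $\nu\le N_{i-1}$. Here
the \emph{name} of a probe is the sequence of its ports of entry, up to and
including the first step in which $\lambda$ is heard.
\end{enumerate}

Algorithm~\ref{alg:unknown} puts these pieces together. An agent \emph{exits}
when it reaches line~\ref{l:join} or line~\ref{l:lead}; it stops when it
declares. Until it exits, its tours and broadcasts start from its home, in
blocks of $T$ steps that begin at the same ages for all agents. In particular,
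\begin{equation}\label{eq:rec}
N_{i+1}=N+\big((N+3)T+1\big)N^5 .
\end{equation}

\begin{algorithm}[ht]
\caption{Gathering with no initial knowledge, for the agent with label $L$}
\label{alg:unknown}
\small
\begin{algorithmic}[1]
\State wait $50$ rounds
\For{$i=1,2,\dots$}
  \State $N\gets N_i$; make a tour; $\mathit{candidate}\gets(L<2^N)$
         \label{l:wake}
  \For{$j=1,\dots,N$} \Comment{election}
    \If{$\mathit{candidate}$ and the $j$th bit from the left of $L$, written
        with $N$ bits, is $0$}
      \State make a tour
    \Else
      \State wait $T$ steps; if $\CC>1$ in some round of their windows,
             $\mathit{candidate}\gets{\tt false}$
    \EndIf
  \EndFor
  \State if $\mathit{candidate}$, broadcast $L$ from home for $T$ steps;
         otherwise make a tour \label{l:search} \Comment{search}
  \If{line~\ref{l:search} was a tour that passed the test, with result
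      $(\lambda,\nu)$}
    \State add to my age the shift of least absolute value with which
           $\lambda$ was first heard \label{l:join}
    \State follow probe $0$, one move per round, to the first node where
           $\lambda$ was heard in it
    \State wait for the last step of phase $i$, and broadcast $\nu$ during it
           \Comment{using the corrected age}
    \State declare gathering, with leader $\lambda$ and size $\nu$
  \EndIf
  \State wait $T+1$ steps
  \If{some integer $\nu$ was heard in the last of these steps}
    \State declare gathering, with leader $L$ and size $\nu$ \label{l:lead}
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Correctness and complexity analysis}

The first lemma says that signals can be trusted. It assumes nothing about the
size of the graph or about the delays between agents.

\begin{lemma}\label{lem:hear}
Suppose that an agent $A$ hears $y$ at a node $u$, in a window of its phase $i$,
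and that no agent has exited by the end of this window. Then $u$ is the home of
an agent $B\ne A$ that has label $y$ and broadcasts in its phase $i$.
\end{lemma}

\begin{proof}
Let $N=N_i$. Call an agent \emph{local} if its home is $u$ or a neighbor of
$u$. There are at most $N$ local agents. Let $\beta(t)$ be the number of agents
that would be at $u$ in round $t$ if all pulsing agents were put back at their
homes. This number changes only through moves of tours. Moreover, $\CC=\beta(t)$
unless a local agent is pulsing. If $\CC<\beta(t)$, then $u$ is the home of a
pulsing agent, and $\CC=\beta(t)-1$.

We first count three kinds of events in the window.
\begin{itemize}
\item \emph{Arrivals at $u$ by a move of a tour.} All such moves made at a given
age have the same position in round trips of the same sequence, from distinct
homes. By Proposition~\ref{pr:inj} there are at most $\deg(u)\le N-1$ of them.
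Hence at most $N(N-1)$ arrivals come from moves made at ages below $N$. After a
move made at age $N$ or more, the agent stays at least $N^5$ rounds, so it is
still at $u$ at the end of the window, when $\CC\le N$. Altogether there are at
most $N^2$ arrivals.
\item \emph{Departures from $u$ by a move of a tour.} Since $\beta\le N+1$ at the
start of the window, there are at most $N^2+N+1$ of them.
\item \emph{Pulses of local agents of age below $N$.} There are at most $N^2$ of
them.
\end{itemize}
This makes fewer than $4N^2$ events. As $N\ge50$, the window has more than
$36N^4$ rounds. It therefore contains an interval $I$ of $9N^2$ rounds with no
event. In $I$ the number $\beta$ is constant, and local agents pulse only in
phases $i$ or later. So the pulses of each of them are at least $2N$ rounds
apart.

Let $c'<c$ be the two counts seen by $A$, and call a round with $\CC=c'$ a
\emph{dip}. Among $2N$ consecutive rounds of $I$, at most $N$ contain a pulse of
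a local agent and at most one is a dip. Any remaining round shows that
$\beta=c$. Hence $u$ is the home of an agent $B$, and every dip in $I$ is a
pulse of $B$. We have $B\ne A$, because $A$ stays at $u$.

Consecutive dips are at most $2N+2<4N$ rounds apart, so in $I$ they are
consecutive pulses of $B$. They belong to its broadcast of phase $i$, because
gaps in later phases, and gaps between different broadcasts, exceed $2N+2$.
Finally, $I$ covers three periods of $Z_y$. Thus this broadcast contains the
successive gaps $2N+2,\,2N+y_1,\dots,2N+y_h,\,2N+2$, and the label of $B$ is $y$.
\end{proof}

Call phase $i$ \emph{good} if $n\le N_{i-1}$ and $\ell\le N_i$. The next two
lemmas show that nobody exits before the first good phase, and that everybody
gathers in it.

\begin{lemma}\label{lem:safe}
If an agent exits in phase $i$, and no agent exits in an earlier round, then
phase $i$ is good.
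\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hear}, the agent has heard nothing at its own home, so it does
not exit in line~\ref{l:lead}. Hence its tour passed the test, with some result
$(\lambda,\nu)$. By the same lemma, $\lambda$ is the label of an agent, and it
was heard only at the home $v$ of that agent. As $\lambda<2^{N_i}$, we have
$\ell\le N_i$. Taking from $v$ the ports in the name of the $j$th probe, in
reverse order, leads to $x_j$. So the name determines $x_j$, and the trunk has
at most $\nu\le N_{i-1}\le N_i$ distinct nodes. Their degrees are less than
$N_i$, and Proposition~\ref{pr:closed} gives $n\le N_{i-1}$.
\end{proof}

\begin{lemma}\label{lem:live}
Let $i$ be the first good phase, and let $B$ be the agent with the smallest
label $\lambda$. When $B$ completes phase $i$, all agents are at its home $v$
and declare gathering, with leader $\lambda$ and size $n$.
\end{lemma}

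\begin{proof}
Let $N=N_i$, and let $F$ be an earliest agent. Let $\tau$ be the round in which
$F$ reaches the age at which line~\ref{l:search} of phase $i$ ends. By
Lemma~\ref{lem:safe}, nobody exits before $\tau$. Since $n\le N_{i-1}$, we have
$i\ge2$, and the tour of $F$ in line~\ref{l:wake} of phase $i-1$ enters every
node. Hence any two ages differ by less than $N$. It follows that the windows of
all agents in phase $i$, up to the end of line~\ref{l:search}, are over before
$\tau$. During each of them, all agents are in the same step and past its round
$0$, so that only pulses change the counts.

\emph{Election.} The agent $B$ starts as a candidate, because $\ell\le N$. In
iteration $j$, a waiting agent sees $\CC>1$ in a window if and only if some
agent makes a tour in this iteration. Thus a candidate whose $j$th bit is $1$ is
eliminated exactly when some candidate has $j$th bit $0$. By induction, the
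candidates left after iteration $j$ are those whose first $j$ bits agree with
those of $\lambda$. In the end only $B$ is left.

\emph{Search.} Let $A\ne B$, and let $\delta$ be the age of $B$ minus the age of
$A$. Counts are at most $N$, and degrees are less than $N$. So in
line~\ref{l:search}, $A$ hears $\lambda$ with shift $\delta$ in every window that
it spends at $v$. By Lemma~\ref{lem:hear}, it hears nothing elsewhere. Every
probe enters $v$. The name of the $j$th probe depends only on the node $x_j$,
and determines it. As the trunk contains all nodes, there are exactly $n$ names,
and the tour passes the test with result $(\lambda,n)$.

\emph{Termination.} We have $|\delta|<N$, and the period of $Z_\lambda$ is at
least $4N$. So line~\ref{l:join} gives $A$ exactly the age of $B$. Moreover, $A$
reaches $v$ within $N+m<TN^5$ rounds after $B$ completes line~\ref{l:search},
hence before the last step of the phase. In that step, all agents other than
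$B$ broadcast $n$ from $v$ in unison. Therefore $B$ hears $n$, with $c'=1$ and
$c=k\ge2$. When the step is completed, all agents are at $v$ and make the same
declaration.
\end{proof}

\begin{theorem}\label{th:unknown}
Algorithm~\ref{alg:unknown} solves gathering and leader election, with no
initial knowledge, in time polynomial in $n$ and $\ell$. All agents learn the
smallest label and the size of the graph.
\end{theorem}

\begin{proof}
In view of Lemma~\ref{lem:live}, it remains to bound the time. By
(\ref{eq:rec}), there is a constant $\gamma$ such that $N_{j+1}\le N_j^\gamma$
for all $j\ge1$. Let $M=\max(50,n,\ell)$, and let $j$ be the first index with
$N_j\ge M$. Then $N_j\le M^\gamma$, and phase $j+1$ is good. So the leader wakes
up within $N_{j+1}$ rounds of the earliest agent, and declares at age at most
$N_{j+2}$. The time is at most $2M^{\gamma^3}$.
\end{proof}

\section{Consequences for the gossiping problem}

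After either algorithm, all agents are at one node, have a common clock, and
know $k=\CC$. They can now hold a \emph{poll} on any yes/no question in two
rounds: those who answer yes take port $0$ and come back. If there are $q$ of
them, they see the count $q$ while the others see $k-q$, so everybody learns $q$.

\begin{theorem}\label{th:gossip}
If all messages have at most $\mu$ bits, then within $6(k\mu+1)$ rounds after
gathering, every agent can learn all messages and their multiplicities. In
particular, gossiping can be solved with no initial knowledge in time
polynomial in $n$, $\ell$ and $\mu$.
\end{theorem}

\begin{proof}
The agents search the tree of prefixes of their messages depth first, starting
from the empty string. At a prefix $w$ they hold three polls, asking whose
message equals $w$, whose message starts with $w0$, and whose message starts
with $w1$. This reveals the multiplicity of $w$ and its children in the tree.
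There are at most $k\mu+1$ prefixes.
\end{proof}

\section{Conclusion}

Agents that can only count each other can gather, elect a leader and gossip in
polynomial time, with or without a bound on the size of the graph. The proofs
are short because the election comes first, after which the agents only have to
recognize a single node.

The polynomial of Theorem~\ref{th:unknown} has a very large degree, since each
guess is taken to be the whole time spent so far. We do not know how close one
can come to the bound of Theorem~\ref{th:known} without initial knowledge. Both
algorithms rely on exact waiting times, so they do not address the asynchronous
version of the problem, which is also raised in \cite{BDP}.

\begin{thebibliography}{99}
\small

\bibitem{BDP}
S.~Bouchard, Y.~Dieudonn\'e, A.~Pelc.
Want to gather? No need to chatter!
arXiv:1908.11402, 2019. Also in Proc.\ PODC 2020 and
\emph{SIAM J. Comput.} 52 (2023).

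\bibitem{DFKP}
A.~Dessmark, P.~Fraigniaud, D.~Kowalski, A.~Pelc.
Deterministic rendezvous in graphs.
\emph{Algorithmica} 46 (2006).

\bibitem{DDL}
S.~Devismes, Y.~Dieudonn\'e, A.~Labourel.
Can like attract like? A study of homonymous gathering in networks.
arXiv:2510.25451, 2025.

\bibitem{DP}
Y.~Dieudonn\'e, A.~Pelc.
Anonymous meeting in networks.
\emph{Algorithmica} 74 (2016). arXiv:1111.0321.

\bibitem{DPV}
Y.~Dieudonn\'e, A.~Pelc, V.~Villain.
How to meet asynchronously at polynomial cost.
\emph{SIAM J. Comput.} 44 (2015). arXiv:1301.7119.

\bibitem{FSW}
K.-T.~F\"orster, J.~Seidel, R.~Wattenhofer.
Deterministic leader election in multi-hop beeping networks.
Proc.\ DISC 2014.

\bibitem{GMMP}
B.~Gorain, P.~S.~Mandal, K.~Mondal, S.~Pandit.
Collaborative dispersion by silent robots.
arXiv:2202.05710, 2022.

\bibitem{Ko}
M.~Kouck\'y.
Universal traversal sequences with backtracking.
\emph{J. Comput. Syst. Sci.} 65 (2002).

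\bibitem{MMM}
A.~R.~Molla, K.~Mondal, W.~K.~Moses Jr.
Fast deterministic gathering with detection on arbitrary graphs: the power of
many robots. arXiv:2305.01753, 2023.

\bibitem{Re}
O.~Reingold.
Undirected connectivity in log-space.
\emph{J. ACM} 55 (2008).

\bibitem{TSZ}
A.~Ta-Shma, U.~Zwick.
Deterministic rendezvous, treasure hunts, and strongly universal exploration
sequences. \emph{ACM Trans. Algorithms} 10 (2014).

\end{thebibliography}

\end{document}
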